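\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\cl}{\mathcal{L}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fz}{\mathfrak{Z}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{On sums of three squares of primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harman and Kumchev showed that all but $O(N^{17/20+\epsilon})$ of the integers up to $N$ which satisfy the natural congruence conditions are sums of three squares of primes. We give a short proof which needs neither sieve weights nor numerical integration, and which lowers the exponent to $5/6$. In place of a pointwise bound on the minor arcs, we estimate the measure of the set on which the exponential sum is large.
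\end{abstract}

\maketitle

\section{Introduction}

Let
\[
\begin{split}
\ca_3&=\{n\in\mathbb N: n\equiv 3 \ (\mathrm{mod}\ 24),\ 5\nmid n\},\\
\ca_4&=\{n\in\mathbb N: n\equiv 4 \ (\mathrm{mod}\ 24)\},
\end{split}
\]
and let $E_j(N)$ count the $n\le N$ in $\ca_j$ which are not sums of $j$ squares of primes. The main theorem of Harman and Kumchev \cite{hk2} is the bound $E_3(N)\ll N^{17/20+\epsilon}$. The aim of this paper is to prove it more simply.

One expects $E_3(N)$ to be bounded. Hua \cite{Hua} proved in 1938 that it is $o(N)$, Schwarz \cite{Schwarz} saved an arbitrary power of $\log N$, and Leung and Liu \cite{Leung} saved a power of $N$. The exponent was later brought down to $11/12$ by Liu and Zhan \cite{LZ}, to $7/8$ by Kumchev \cite{Kumchev}, and to $6/7$ and then $17/20$ by Harman and Kumchev \cite{hk1,hk2}, whose second paper also repairs a gap in the first. We know of no subsequent improvement. For four squares, the exponent $7/20$ of \cite{hk2} was reduced to $11/32$ by Kumchev and Zhao \cite{KZ}, who point out that their simplified major arcs do not extend to three squares. Green and Peluse \cite{GP} have now shown by a different method that $E_4(N)$ is bounded; they report a simultaneous proof by Ding, Li, Liu, Sun and Zhao.

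Our argument gives slightly more than the theorem of \cite{hk2}.

\begin{theorem}\label{th1}
For every $\epsilon>0$ we have $E_3(N)\ll N^{5/6+\epsilon}$. In particular, $E_3(N)\ll N^{17/20}$.
\end{theorem}

The next result follows in a few lines. It is superseded by \cite{GP}, and we include it only because it contains Theorem 2 of \cite{hk2}. We do not discuss the application in \cite{hk2} to sums of a prime and two squares of primes.

\begin{theorem}\label{th2}
For every $\epsilon>0$ we have $E_4(N)\ll N^{1/3+\epsilon}$.
\end{theorem}

In \cite{hk2} two of the primes are replaced by sieve weights with better minor arc bounds. The weights are built by repeated use of Buchstab's identity and checked by numerical integration. Their supports need not be coprime to the major arc denominators, and this accounts for much of the length of that paper. Here all three variables remain prime, so none of these steps is needed. Apart from textbook material, we quote only the classical estimate \eqref{vino} for quadratic exponential sums over primes, and the size of the power saving in that estimate is immaterial.

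\section{The Method}

Fix $0<\eta<1/100$, let $N$ be large, and put
\[
P=N^{1/2},\qquad \cl=\log N,\qquad K=P^{\eta},\qquad Q=P^{1/3}K^{-2}.
\]
We shall show that $\cb=\ca_3\cap(N/2,N]$ contains $O(NK^3/Q)$ exceptional integers. As $NK^3/Q=N^{5/6+5\eta/2}$ and $\eta$ is arbitrary, Theorem \ref{th1} follows by summing over dyadic ranges.

The letter $c$ denotes a positive absolute constant and $\epsilon$ an arbitrarily small positive number; both may change from line to line. Implied constants may depend on $\epsilon$, on $\eta$ and on exponents denoted by $A$, $A_1$, $A_2$. A star restricts a sum to primitive characters or to reduced residues. We write $e(x)=e^{2\pi ix}$, $\|x\|$ for the distance from $x$ to $\mathbb Z$, and $|\Omega|$ for the measure of a set $\Omega\subset\mathbb R/\mathbb Z$.

Fix a smooth function $w$ with $0\le w\le1$, supported in $[1/3,2/3]$ and equal to $1$ on $[2/5,3/5]$. Put
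\[
\lambda_p=w(p/P)\log p,\qquad f(\alpha)=\sum_p\lambda_pe(\alpha p^2),\qquad g(\alpha)=\sum_{m\le P}e(\alpha m^2).
\]
Then $\sum\lambda_p\le P$ and $\sum\lambda_p^2\le P\cl$. If $n$ is not a sum of three squares of primes, then
\begin{equation}\label{zero}
\int_0^1f(\alpha)^3e(-\alpha n)\,d\alpha=0.
\end{equation}
The major arcs $\fM\subset\mathbb R/\mathbb Z$ are the disjoint intervals $|\alpha-a/q|\le K/N$ with $1\le a\le q\le Q$ and $(a,q)=1$. Their complement is $\fm$. In \S3 we show, along familiar lines, that $\fM$ contributes $\gg P\cl^{-3}$ to \eqref{zero} for all but $O(NK^3/Q)$ integers $n\in\cb$.

Let $\fz$ be the set of the remaining exceptions, and let $Z(\alpha)=\sum_{n\in\fz}e(-\alpha n)$, as in Wooley's work \cite{Wooley} on slim exceptional sets. If $|\fz|\ge P$, the divisor bound gives
\[
|\fz|P\cl^{-3}\ll\int_{\fm}|f^3Z|\le\Big(\int_{\fm}|f|^4\Big)^{1/2}\Big(\int_0^1|fZ|^2\Big)^{1/2}\ll|\fz|P^{1+\epsilon}.
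\]
This misses a contradiction by only $P^{\epsilon}$. So we do not have to prove that $|f|$ is at most about $P^{5/6}$ throughout $\fm$. It is enough to save some power of $P$, however small, in the fourth moment over the set where this bound fails.

That saving is the new part of the proof, and occupies \S\S4--5. Suppose that $|f|$ is about $P/U$ on a set $\Omega$ which is as large as the fourth moment allows. Then many differences of points of $\Omega$ are close to fractions with denominators up to about $U^4$. By comparing the three differences of a triple of points, we find a centre $\theta$ such that much of $\Omega$ is close to points $\theta+b/r$ with $r$ only up to about $U^2$. The large sieve then forces $\theta$ to be close to a fraction with a very small denominator, so these points lie on $\fM$.

\section{The major arcs}

The plan of this section is due to Liu and Zhan \cite{Liu,LZ}. For a character $\chi$ modulo $q$, put
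\[
C(\chi,a)=\sum_{h\bmod q}\bar\chi(h)e(ah^2/q),\qquad W(\chi,\beta)=\sum_p\lambda_p\chi(p)e(\beta p^2).
\]
Every prime that occurs exceeds $Q$. Hence, for $q\le Q$,
\begin{equation}\label{expand}
f(a/q+\beta)=\frac1{\phi(q)}\sum_{\chi\bmod q}C(\chi,a)W(\chi,\beta),
\end{equation}
and $W(\chi,\beta)$ is unchanged if $\chi$ is replaced by the primitive character inducing it. We write
\[
W_r(\beta)=\sumstar_{\chi\bmod r}|W(\chi,\beta)|,\qquad T=1+N|\beta|.
\]
In particular $W_1(\beta)=|f(\beta)|$. Throughout this section $|\beta|\le K/N$, so that $T\le2K$.

\subsection{Bounds for averages of $W(\chi,\beta)$}

We use the large sieve in the following form \cite[Chapter 27]{Dav}. If the points $x_j$ are $X^{-1}$-spaced modulo $1$, where $X\ge1$, and $m$ runs over an interval of length $M$, then
\begin{equation}\label{LS}
\sum_j\Big|\sum_ma_me(mx_j)\Big|^2\ll(M+X)\sum_m|a_m|^2.
\end{equation}
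It is transferred to characters by the inequality, from the same chapter,
\begin{equation}\label{transfer}
\sumstar_{\chi\bmod r}\Big|\sum_ma_m\chi(m)\Big|^2\le\sumstar_{b\bmod r}\Big|\sum_ma_me(bm/r)\Big|^2.
\end{equation}
Our first lemma is a variant of Vaughan's mean value theorem \cite[Chapter 28]{Dav}.

\begin{lemma}\label{mean}
If $d\in\mathbb N$, $S\ge1$ and $dS\le Q$, then
\[
\sum_{s\le S}W_{ds}(\beta)\ll S^{1/2-\eta}PT^{-1/2}\cl^c.
\]
\end{lemma}

\begin{proof}
Put $X=dS^2$. The set $\mathcal H$ of primitive characters to the moduli $ds$, $s\le S$, has at most $X$ elements. It suffices to prove that
\begin{equation}\label{mv}
\sum_{\chi\in\mathcal H}|W(\chi,\beta)|\ll\big(PT^{-1/2}+X^{1/2}P^{5/6}+XKP^{1/2}\big)\cl^c.
\end{equation}
Indeed, $X\le QS\le Q^{3/2}S^{1/2}$, so the last two terms in brackets are at most $S^{1/2}P/K$; and $S^\eta T^{1/2}\ll K$.

Let $F(x)=w(x)e(\beta Nx^2)$. We may replace $W(\chi,\beta)$ by $\sum_m\Lambda(m)\chi(m)F(m/P)$ at a cost of $O(P^{1/2})$ for each character. Vaughan's identity \cite[Chapter 24]{Dav}, with both parameters equal to $P^{1/3}$, splits this into $O(\cl)$ sums
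\[
\sum_{M/2<u\le M}\ \sum_{v\le2P/M}\xi_u\zeta_v\chi(uv)F(uv/P),\qquad|\xi_u|\le\cl.
\]
In a sum of Type I, $M\le P^{1/3}$ and $\zeta_v$ is identically $1$ or $\log v$. In a sum of Type II, $P^{1/3}\le M\le P^{2/3}$ and $|\zeta_v|\le\tau(v)$.

Consider a sum of Type I. The total variation of $F$ is $O(T)$. So for non-principal $\chi$ the sum over $v$ is $O(Q^{1/2}T\cl^2)$, by the P\'olya--Vinogradov inequality. For the character modulo $1$ it is $O((P/(uT)+T)\cl)$, by comparison with an integral and one integration by parts. After summation over $u$ and $\chi$, both bounds are acceptable in \eqref{mv}.

For Type II, note that the reduced fractions $b/(ds)$, $s\le S$, are $X^{-1}$-spaced. Gallagher's inequality \cite[Theorem 1]{Gal} states that
\[
\int_{-Y}^Y\Big|\sum_ma_mm^{it}\Big|^2dt\ll Y^2\int_0^\infty\Big|\sum_{x<m\le xe^{1/Y}}a_m\Big|^2\frac{dx}x.
\]
Together with \eqref{LS} and \eqref{transfer}, it gives, for any $M_1,Y\ge1$,
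\begin{equation}\label{hybrid}
\sum_{\chi\in\mathcal H}\int_{-Y}^Y\Big|\sum_{m\le M_1}a_m\chi(m)m^{it}\Big|^2dt\ll(M_1+XY)\sum_m|a_m|^2.
\end{equation}
We separate $u$ and $v$ by writing $F(x)=\int_{\mathbb R}\tilde F(t)x^{it}\,dt$, where
\[
\tilde F(t)=\frac1{2\pi}\int_{\mathbb R}w(e^y)e(\beta Ne^{2y})e^{-ity}\,dy\ll T^{-1/2}(1+|t|/T)^{-2}.
\]
This bound follows from the second derivative test (or trivially) if $|t|\le20T$, and from two integrations by parts otherwise. By Cauchy's inequality and \eqref{hybrid}, a sum of Type II contributes
\[
\ll\cl^cP^{1/2}T^{-1/2}\sum_{j\ge0}4^{-j}(M+2^jXT)^{1/2}(P/M+2^jXT)^{1/2}.
\]
Since $M$ and $P/M$ are at most $P^{2/3}$, this is also acceptable in \eqref{mv}.
\end{proof}

\subsection{Bounds for complete exponential sums}

For characters $\chi_1,\chi_2,\chi_3$ modulo $q$, let
\[
B(q;\chi_1,\chi_2,\chi_3)=\frac1{\phi(q)^3}\sumstar_{a\bmod q}C(\chi_1,a)C(\chi_2,a)C(\chi_3,a)e(-an/q).
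\]
When all three are principal we call this $\fs(q,n)$, and we put $\fS(n,Q)=\sum_{q\le Q}\fs(q,n)$. Ramanujan's sum is denoted by $c_q$.

\begin{lemma}\label{complete}
If $r$ is the least common multiple of the conductors of the $\chi_j$, then
\[
B(q;\chi_1,\chi_2,\chi_3)\ll r^{1/2}q^{-1}\tau(q)^c.
\]
The function $\fs(q,n)$ is multiplicative in $q$, and vanishes if $q$ is divisible by $16$ or by the square of an odd prime. For odd $p$, with $p^*=(\frac{-1}p)p$,
\begin{equation}\label{sp}
(p-1)^3\fs(p,n)=\Big(\frac{-n}p\Big)(p^2+3p^*)-(3p^*+1)c_p(n).
\end{equation}
\end{lemma}

\begin{proof}
The sum $B$ is the average of $\bar\chi_1(h_1)\bar\chi_2(h_2)\bar\chi_3(h_3)c_q(h_1^2+h_2^2+h_3^2-n)$ over reduced residues $h_j$, so it factors over the prime powers in $q$. It is therefore enough to bound it by $O(r^{1/2}/q)$ when $q=p^k$.

If $q=p$ is odd and $\chi$ is principal, then $C(\chi,a)=(\frac ap)G-1$, where $G$ is the quadratic Gauss sum and $G^2=p^*$. Cubing and summing over $a$ gives \eqref{sp}. In particular $\fs(p,n)\ll1/p$.

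If $p$ is odd, $k\ge2$ and $r\mid p^{k-1}$, replace $h$ by $h(1+tp^{k-1})$ and average over $t$ modulo $p$. This shows that $C(\chi_j,a)=0$. If $p=2$, $k\ge4$ and $r\mid2^{k-2}$, replacing $h$ by $h(1+2^{k-2})$ changes the sign of $C(\chi_j,a)$, so it vanishes again. This proves the assertion about the vanishing of $\fs$, and all cases with $r<q/8$ have now been covered.

Finally, by orthogonality $C(\chi,a)$ is the sum of the Gauss sums $\sum_h\xi(h)e(ah/q)$ over the characters $\xi$ with $\xi^2=\bar\chi$. There are at most four of these, each of modulus at most $q^{1/2}$. Hence $B\ll q^{-1/2}$, which suffices when $r\ge q/8$.
\end{proof}

\subsection{Evaluation of the major arc integral}

Put
\[
I(y)=\int_{\mathbb R} w(x)e(yx^2)\,dx,\qquad\fJ(t)=\int_{\mathbb R}I(y)^3e(-ty)\,dy.
\]
By Fourier inversion, $\fJ$ is the threefold convolution of the function $w(\sqrt x)/(2\sqrt x)$, $x>0$. This function is non-negative, and is at least $1/2$ on $[4/25,9/25]$. Hence $\fJ(t)\gg1$ for $1/2\le t\le1$.

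\begin{lemma}\label{major}
For $n\in\cb$ and any fixed $A>0$,
\[
\int_{\fM}f(\alpha)^3e(-\alpha n)\,d\alpha=\fS(n,Q)\fJ(n/N)P+O(P\cl^{-A}).
\]
\end{lemma}

\begin{proof}
By \eqref{expand}, the integral is
\[
\sum_{q\le Q}\ \sum_{\chi_1,\chi_2,\chi_3\bmod q}B(q;\chi_1,\chi_2,\chi_3)\int_{-K/N}^{K/N}\prod_{j=1}^3W(\chi_j,\beta)\,e(-\beta n)\,d\beta.
\]
Let $E$ be the contribution of the terms in which some $\chi_j$ is non-principal. Passing to primitive characters and summing over $q$ by Lemma \ref{complete}, we obtain
\[
E\ll\cl^c\int_{-K/N}^{K/N}\sum_{\substack{r_1,r_2,r_3\le Q\\ r_1>1}}[r_1,r_2,r_3]^{-1/2+\eta/4}W_{r_1}W_{r_2}W_{r_3}\,d\beta.
\]
For $l\in\mathbb N$ and $0<\delta\le\eta/2$, Lemma \ref{mean} and partial summation give
\[
\begin{split}
\sum_{r\le Q}[l,r]^{-1/2+\delta}W_r&\le l^{-1/2+\delta}\sum_{d\mid l}\sum_{s\le Q/d}s^{-1/2+\delta}W_{ds}\\
&\ll l^{-1/2+\delta+\eta/4}PT^{-1/2}\cl^c.
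\end{split}
\]
We apply this to the sum over $r_3$ and then to the sum over $r_2$. The result is
\[
E\ll P^2\cl^c\int_{-K/N}^{K/N}T^{-1}\sum_{1<r\le Q}r^{-1/2+3\eta/4}W_r(\beta)\,d\beta.
\]
By Lemma \ref{mean}, the part with $r>\cl^{A_1}$ or $T>\cl^{A_1}$ is $O(P\cl^{c-A_1\eta/4})$. In the remaining part, the Siegel--Walfisz theorem and partial summation give $W_r(\beta)\ll P\cl^{-A_2}$ for any $A_2$. Taking $A_1$ and then $A_2$ large, we get $E\ll P\cl^{-A}$.

The principal characters contribute
\[
\fS(n,Q)\int_{-K/N}^{K/N}f(\beta)^3e(-\beta n)\,d\beta,
\]
and $\fS(n,Q)\ll\cl^c$ by Lemma \ref{complete}. For $T\le\cl^{A_1}$ the prime number theorem gives $f(\beta)=PI(N\beta)+O(P\cl^{-A_2})$. Both $f(\beta)$ (by Lemma \ref{mean}) and $PI(N\beta)$ (for all real $\beta$) are $O(PT^{-1/2}\cl^c)$. So the range $T>\cl^{A_1}$ contributes $O(P\cl^{c-A_1/2})$ to the integral of either cube. The lemma follows.
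\end{proof}

\subsection{The singular series}

We compare $\fS(n,Q)$ with the value of an $L$-function at $1$. A mean square estimate like \eqref{tail} below is also one of the steps in \cite[\S3.5]{hk2}.

\begin{lemma}\label{series}
We have $\fS(n,Q)\gg\cl^{-3}$ for all but $O(NK^3/Q)$ integers $n\in\cb$.
\end{lemma}

\begin{proof}
Let $\chi_n=(\frac{-4n}{\cdot})$, a non-principal character modulo $4n$. Define a multiplicative function $\gamma$ by $\fs(q,n)=\sum_{dm=q}\gamma(d)\chi_n(m)/m$. For odd $p$, Lemma \ref{complete} gives
\[
\gamma(p)=\fs(p,n)-\frac{\chi_n(p)}p\ll\frac{(p,n)}{p^2},\qquad\gamma(p^2)=-\fs(p,n)\frac{\chi_n(p)}p\ll\frac1{p^2},
\]
and $\gamma(p^k)=0$ for $k\ge3$. Since $n\equiv3\pmod 8$, we have $\gamma(2^k)=\phi(2^k)$ for $k\le3$, while $\gamma(2^k)=0$ for $k\ge4$. Hence $\sum_d|\gamma(d)|d^{1/3}\ll N^\epsilon$, and
\begin{equation}\label{compare}
\fS(n,Q)=\Gamma L(1,\chi_n)-\sum_{d\ge1}\gamma(d)t_n(Q/d),
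\end{equation}
where
\[
\Gamma=8\prod_{p>2}\Big(1-\frac{\chi_n(p)}p\Big)(1+\fs(p,n)),\qquad t_n(M)=\sum_{m>M}\frac{\chi_n(m)}m.
\]

For $n\in\ca_3$, formula \eqref{sp} gives $\fs(3,n)=2$, $\fs(5,n)\ge-3/8$ and $|\fs(p,n)|\le11/18$ for $p\ge7$. The factors of $\Gamma$ are therefore bounded below by a positive constant. They are also $1+O((p,n)p^{-2})$, so $\Gamma\gg(\phi(n)/n)^c\gg\cl^{-1}$.

The conductor of $\chi_n$ is the square-free part of $n$. By Page's theorem, at most one real primitive character $\chi$ of conductor at most $N$ has a real zero of $L(s,\chi)$ exceeding $1-c/\cl$. All the other non-principal ones satisfy $L(1,\chi)\gg\cl^{-1}$ (see \cite[Theorem 11.4 and \S11.2]{MV}). We discard the at most $P$ integers $n$ whose square-free part is the exceptional conductor. For the rest, $L(1,\chi_n)\gg\cl^{-1}\phi(n)/n\gg\cl^{-2}$. Thus the first term on the right of \eqref{compare} is $\gg\cl^{-3}$.

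The P\'olya--Vinogradov inequality gives $t_n(M)\ll P\cl/M$, and hence $t_n(M)\ll\cl$ for all $M>0$. We claim that
\begin{equation}\label{tail}
\sum_{n\le N}|t_n(M)|^2\ll N^{1+\epsilon}/M\qquad(1\le M\le Q).
\end{equation}
The terms $m>N^{2/3}$ contribute $O(N^{-1/6}\cl)$ to $t_n(M)$, which is acceptable. For the others, expand the square and sum the Jacobi symbol $(\frac{-n}{m_1m_2})$ over $n$, where $m_1,m_2$ are odd. The pairs for which $m_1m_2$ is a square give at most $N\sum_{l>M}\tau(l^2)l^{-2}\ll N^{1+\epsilon}/M$. By P\'olya--Vinogradov again, the other pairs give
\[
\ll\cl\sum_{m_1,m_2\le N^{2/3}}(m_1m_2)^{-1/2}\ll N^{2/3}\cl.
\]
This proves \eqref{tail}.

It follows that $|t_n(Q/d)|\le K^{-1/3}$ for every $d\le K$, except for $O(N^{1+\epsilon}K^{8/3}/Q)$ integers $n$. For the remaining $n$, we use $t_n(Q/d)\ll\cl$ when $d>K$, and find that the sum in \eqref{compare} is $O(N^\epsilon K^{-1/3})=o(\cl^{-3})$.
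\end{proof}

\section{Minor arc estimates for $f(\alpha)$}

We quote two classical bounds, in both of which $(a,q)=1$. If $q\le P$ and $|q\theta-a|\le1/P$, then
\begin{equation}\label{weyl}
g(\theta)\ll P(q+N|q\theta-a|)^{-1/2}+P^{1/2+\epsilon};
\end{equation}
see \cite[Theorems 4.1, 4.2 and Lemma 2.8]{Vaughan}. If $|q\theta-a|<1/q$, then, uniformly for real $y$,
\begin{equation}\label{vino}
\sum_{p\le x}(\log p)e(\theta p^2+yp)\ll x^{1+\epsilon}\big(q^{-1}+x^{-1/2}+qx^{-2}\big)^{1/4}.
\end{equation}
This is the quadratic case of Harman's form \cite[Theorem 1]{Harman} of Vinogradov's estimate.

\begin{lemma}\label{divisor}
Let $h$ be $f$ or $g$, and let $\Phi(\alpha)=\sum_{k\in\mathbb Z}b_ke(k\alpha)$ converge absolutely. Then
\[
\int_0^1|h(\alpha)|^2\Phi(\alpha)\,d\alpha\ll P^\epsilon\Big(P|b_0|+\sum_k|b_k|\Big).
\]
\end{lemma}

\begin{proof}
The equation $x^2-y^2=k$ has at most $P$ solutions with $1\le x,y\le P$ when $k=0$. By the divisor bound it has $O(P^\epsilon)$ such solutions otherwise.
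\end{proof}

The choice $\Phi=|f|^2$ gives Hua's inequality
\begin{equation}\label{hua}
\int_0^1|f(\alpha)|^4\,d\alpha\ll P^{2+\epsilon}.
\end{equation}
The function $\max(0,2-P\|x\|)$ has mean $4/P$, and its Fourier coefficients are non-negative with sum $2$. Taking $x=r(\alpha-\theta)$, we deduce that, uniformly for $r\in\mathbb N$ and $\theta\in\mathbb R$,
\begin{equation}\label{single}
\int_{\substack{0\le\alpha\le1\\ \|r(\alpha-\theta)\|\le1/P}}|f(\alpha)|^2\,d\alpha\ll P^\epsilon.
\end{equation}
On the minor arcs we can gain a small power by averaging over $r$, in the manner of the Barban--Davenport--Halberstam theorem.

\begin{lemma}\label{average}
If $1\le D\le Q/K$ and $\theta\in\mathbb R$, then
\[
\sum_{r\le D}\ \sum_{\substack{b\bmod r\\ \theta+b/r\in\fm}}|f(\theta+b/r)|^2\ll DP^{2+\epsilon}K^{-1/4}.
\]
\end{lemma}

\begin{proof}
By Dirichlet's theorem there are coprime $a,q$ with $1\le q\le N/K$ and $|q\theta-a|<K/N$. If $q\le K$, every $\theta+b/r$ is within $K/N$ of a fraction with denominator at most $KD\le Q$, and the sum is empty. So let $q>K$. Then \eqref{vino} and partial summation give, for all real $y$,
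\begin{equation}\label{twist}
f(\theta;y):=\sum_p\lambda_pe(\theta p^2+yp)\ll P^{1+\epsilon}K^{-1/4}.
\end{equation}

We now drop the condition $\theta+b/r\in\fm$. The congruence $p_1^2\equiv p_2^2\pmod r$ can be detected by additive or by multiplicative characters, and a character modulo $r$ has at most $2\tau(r)$ square roots. Hence
\[
\sum_{b\bmod r}|f(\theta+b/r)|^2=\frac r{\phi(r)}\sum_{\xi\bmod r}|W(\xi^2,\theta)|^2\ll P^\epsilon\sum_{s\mid r}\ \sumstar_{\chi\bmod s}|W(\chi,\theta)|^2.
\]
By \eqref{transfer}, the sum of this over $r\le D$ is
\[
\ll DP^\epsilon\sum_{s\le D}\frac1s\sumstar_{b\bmod s}|f(\theta;b/s)|^2.
\]
A range $S\le s<2S$ contributes $O(P^{2+\epsilon}SK^{-1/2})$ to the double sum, by \eqref{twist}. It also contributes $O(P^{2+\epsilon}/S)$, by \eqref{LS} and the inequality $S^2\le P$. The smaller of these bounds is $O(P^{2+\epsilon}K^{-1/4})$.
\end{proof}

\section{The large values argument}

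In this section
\[
1\le U\le U_0:=Q^{1/2}/K,\qquad H=U^4\cl^3,
\]
so that $3H^3<N$. Let $\fN(R)$ be the set of $\theta$ for which there is a reduced fraction $a/q$ with
\[
R\le q<2R,\qquad q\le H,\qquad|\theta-a/q|\le H/(qN).
\]
For measurable $\Omega\subset\mathbb R/\mathbb Z$, put $\kappa(\Omega)=|\Omega|NU^{-4}$. If $|f|\ge P/U$ on $\Omega$, then \eqref{hua} says that $\kappa(\Omega)\ll P^\epsilon$. Our task is to improve on this when $\Omega\subset\fm$.

The first step is the duality argument of Hal\'asz and Montgomery. Bourgain \cite{Bourgain} applied it to the squares, and Zhao \cite{Zhao} used a related device in the Waring--Goldbach problem.

\begin{lemma}\label{dual}
Suppose that $|\Omega|>0$ and that $|f|\ge P/U$ on $\Omega$. Then there are $\alpha_0\in\Omega$ and $R\ge1$ such that
\[
\kappa\big(\Omega\cap(\alpha_0+\fN(R))\big)\gg P^{-\epsilon}\kappa(\Omega)^2.
\]
\end{lemma}

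\begin{proof}
Put $\omega=|f|/f$ on $\Omega$. Then
\[
|\Omega|P/U\le\sum_p\lambda_p\int_\Omega\omega(\alpha)e(\alpha p^2)\,d\alpha.
\]
Apply Cauchy's inequality and extend the sum over $p$ to all positive integers up to $P$. This gives
\[
(|\Omega|P/U)^2\le P\cl\iint_{\Omega^2}|g(\alpha-\alpha')|\,d\alpha\,d\alpha'.
\]
So the mean of $|g(\alpha-\alpha')|$ over $\Omega^2$ is at least $2V$, where $V=P/(2U^2\cl)$. If $\mathcal G$ is the set of pairs in $\Omega^2$ with $|g(\alpha-\alpha')|\ge V$, then $\iint_{\mathcal G}|g(\alpha-\alpha')|\ge V|\Omega|^2$.

Next apply Lemma \ref{divisor} with $\Phi(\theta)=|\Omega\cap(\Omega+\theta)|$. Its Fourier coefficients are $|\widehat{1_\Omega}(k)|^2$, and their sum is $|\Omega|$. We obtain
\[
\iint_{\Omega^2}|g(\alpha-\alpha')|^2\,d\alpha\,d\alpha'\ll P^\epsilon(P|\Omega|^2+|\Omega|)\ll P^\epsilon|\Omega|,
\]
since $|\Omega|\ll U^4P^{\epsilon-2}\ll1/P$ by \eqref{hua}. Cauchy's inequality now shows that $\mathcal G$ has measure $\gg P^{-\epsilon}V^2|\Omega|^3$. Hence, for some $\alpha_0\in\Omega$, the set of $\alpha\in\Omega$ with $|g(\alpha-\alpha_0)|\ge V$ has measure $\gg P^{-\epsilon}NU^{-4}|\Omega|^2$.

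For any such $\alpha$, Dirichlet's theorem and \eqref{weyl} provide coprime $a,q$ with
\[
q+N|q(\alpha-\alpha_0)-a|\ll U^4\cl^2,
\]
because $V\ge P^{2/3}$. Thus $\alpha-\alpha_0\in\fN(R)$ for one of $O(\cl)$ powers of two $R$. We choose the $R$ which accounts for the largest measure.
\end{proof}

We shall use Lemma \ref{dual} twice, to obtain triples of points. The idea of looking at triples was suggested by the work of Guth and Maynard \cite{GM} on Dirichlet polynomials, and the search for a common centre by that of Green and Walker \cite{GW} on greatest common divisors. All we need, however, is the following elementary fact.

\begin{lemma}\label{fractions}
To each reduced fraction $a/q$ one can attach at most $\tau(q)^2$ pairs $(x,k)\in\mathbb Q\times\mathbb N$ with the following property. Whenever $a/q=a_0/q_0-a_1/q_1$ with both fractions reduced, we have
\[
\frac{a_1}{q_1}=x+\frac b{ku},\qquad ku^2=\frac{q_0q_1}q
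\]
for one of these pairs and some $b\in\mathbb Z$, $u\in\mathbb N$.
\end{lemma}

\begin{proof}
For each pair $d_0,d_1$ with $[d_0,d_1]=q$, fix integers $b_0,b_1$ such that $a/q=b_0/d_0-b_1/d_1$. Take $x=b_1/d_1$ and $k=(d_0,d_1)=d_0d_1/q$.

Given $a_0/q_0$ and $a_1/q_1$, let $d_j=(q_j,q)$. Since $q\mid[q_0,q_1]$, we have $[d_0,d_1]=q$. The numbers $qa_0/q_0$ and $qa_1/q_1$ differ by an integer, so they have the same denominator $u=q_0/d_0=q_1/d_1$. This gives $ku^2=q_0q_1/q$. Finally, the number
\[
y=\frac{a_0}{q_0}-\frac{b_0}{d_0}=\frac{a_1}{q_1}-\frac{b_1}{d_1}
\]
satisfies $d_0uy\in\mathbb Z$ and $d_1uy\in\mathbb Z$. Hence $kuy\in\mathbb Z$.
\end{proof}

\begin{lemma}\label{large}
The set $\Omega=\{\alpha\in\fm:|f(\alpha)|\ge P/U\}$ satisfies $\kappa(\Omega)\ll P^\epsilon K^{-1/64}$.
\end{lemma}

\begin{proof}
We may assume that $|\Omega|>0$. Two applications of Lemma \ref{dual} give points $\alpha_0\in\Omega$, $\alpha_1\in\Omega_0$ and sets
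\[
\Omega_0=\Omega\cap(\alpha_0+\fN(R_0)),\qquad\Omega_1=\Omega_0\cap(\alpha_1+\fN(R_1))
\]
with $\kappa(\Omega_1)\gg P^{-\epsilon}\kappa(\Omega)^4$. Therefore
\begin{equation}\label{lower}
\int_{\Omega_1}|f(\alpha)|^2\,d\alpha\gg P^{-\epsilon}U^2\kappa(\Omega)^4.
\end{equation}

We work with real representatives of all points. Fix a fraction $a/q$ approximating $\alpha_1-\alpha_0$ as in the definition of $\fN(R_0)$. For $\alpha\in\Omega_1$ and $j=0,1$, let $a_j/q_j$ approximate $\alpha-\alpha_j$ as in the definition of $\fN(R_j)$. Then $q_0\le2q$, and
\[
\Big|\frac{a_0}{q_0}-\frac{a_1}{q_1}-\frac aq\Big|\le\frac HN\Big(\frac1{q_0}+\frac1{q_1}+\frac1q\Big)\le\frac{3H^3}{Nq_0q_1q}<\frac1{q_0q_1q}.
\]
So the left side is zero, and Lemma \ref{fractions} applies, with $ku^2\le2q_1$. Writing $\theta=\alpha_1+x$, we conclude that every $\alpha\in\Omega_1$ has the form
\begin{equation}\label{form}
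\alpha=\theta+\frac b{ku}+\beta,\qquad ku^2\le2H,\qquad|\beta|\le\frac{2H}{ku^2N},
\end{equation}
where $(\theta,k)$ belongs to a fixed set of $O(P^\epsilon)$ pairs.

Fix one of these pairs and put $J=K^{1/16}$. The points \eqref{form} satisfy
\[
\|ku(\alpha-\theta)\|\le2H/N\le1/P.
\]
By \eqref{single}, those with $u\le H^{1/2}/J$ contribute $O(P^\epsilon H^{1/2}/J)$ to the integral in \eqref{lower}.

If $u>H^{1/2}/J$, then $|\beta|\le2J^2/N$ and $ku\le D:=2JH^{1/2}$. Here $D\le Q/K$, because $U\le U_0$. Since $\Omega_1\subset\fm$, we may apply Lemma \ref{average} at $\theta+\beta$ and integrate over $\beta$. This shows that these points contribute
\[
\ll J^2N^{-1}DP^{2+\epsilon}K^{-1/4}\ll P^\epsilon H^{1/2}/J.
\]

Altogether the integral in \eqref{lower} is $O(P^\epsilon U^2/J)$. Hence $\kappa(\Omega)^4\ll P^\epsilon K^{-1/16}$.
\end{proof}

\section{Proof of Theorems 1 and 2}

\begin{proof}[Proof of Theorem \ref{th1}]
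Let $\fz$ consist of the $n\in\cb$ which satisfy the bound of Lemma \ref{series} and are not sums of three squares of primes. We must show that $|\fz|\ll NK^3/Q$, so we may assume that $|\fz|\ge P$. Put $Z(\alpha)=\sum_{n\in\fz}e(-\alpha n)$. Summing \eqref{zero} over $n\in\fz$ and using Lemma \ref{major} with $A=4$, we obtain
\begin{equation}\label{start}
|\fz|P\cl^{-3}\ll\int_\fm|f(\alpha)^3Z(\alpha)|\,d\alpha.
\end{equation}

Let $\fm_1$ be the part of $\fm$ on which $|f|\ge P/U_0$. Divide it into the $O(\cl)$ sets on which $P/U\le|f|<2P/U$, where $U=2^{-j}U_0\ge1$. Lemma \ref{large} gives
\[
\int_{\fm_1}|f|^4\,d\alpha\ll P^{2+\epsilon}K^{-1/64}.
\]
Lemma \ref{divisor} with $\Phi=|Z|^2$ gives
\[
\int_0^1|fZ|^2\,d\alpha\ll P^\epsilon(P|\fz|+|\fz|^2)\ll P^\epsilon|\fz|^2.
\]
By Cauchy's inequality, $\fm_1$ contributes $O(|\fz|P^{1+\epsilon}K^{-1/128})$ to the right side of \eqref{start}. For small $\epsilon$ this is of lower order than the left side.

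On the rest of $\fm$ we have $|f|<P/U_0$. Hence, by \eqref{hua} and Parseval's identity,
\[
|\fz|P\cl^{-3}\ll\frac P{U_0}\Big(\int_0^1|f|^4\,d\alpha\Big)^{1/2}\Big(\int_0^1|Z|^2\,d\alpha\Big)^{1/2}\ll\frac{P^{2+\epsilon}}{U_0}|\fz|^{1/2}.
\]
Thus $|\fz|\ll N^{1+\epsilon}U_0^{-2}\ll NK^3/Q$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We use the argument of Kawada and Wooley \cite{KW}. Now let $\fz$ be the set of $n\in\ca_4\cap(N/2,N]$ which are not sums of four squares of primes. For each $n\in\fz$ there are $\gg P/\cl$ primes $p\in[P/3,2P/3]$ with $p^2\not\equiv n\pmod5$. For each such $p$, the integer $n-p^2$ is counted by $E_3(N)$. Cauchy's inequality, the divisor bound and Theorem \ref{th1} give
\[
\begin{split}
(|\fz|P/\cl)^2&\ll E_3(N)\,\#\{n_1-p_1^2=n_2-p_2^2:\ n_j\in\fz,\ p_j\le P\}\\
&\ll N^{5/6+\epsilon}(P|\fz|+|\fz|^2).
\end{split}
\]
The last term is of lower order than the left side, so $|\fz|\ll N^{1/3+\epsilon}$. Summing over dyadic ranges completes the proof.
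\end{proof}

\end{document}
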